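# Exact Selmer averages and bounded average rank for the Jacobians of $y^2=xf(x)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J$ range over the Jacobians of the curves $y^2=xf(x)$ of fixed genus $n\ge2$. Oller proved that the Selmer group of a natural self-dual isogeny attached to $J$ has average size at most 6. We prove that the average is exactly 6. We also prove that the full 2-Selmer group of $J$ has average size exactly 6, so the average rank is at most $3/2$.

## 1. Introduction

Fix $n\ge2$ and put $N=2n$, $D=N(N+1)/2$. Let $P$ be the space of polynomials $f=x^N+c_1x^{N-1}+\dots+c_N$. Put $H(f)=\max|c_i|^{1/i}$ and $\delta(f)=f(0)\Delta(f)$, where $\Delta$ is the discriminant.

For $\delta(f)\neq0$, let $J$ be the Jacobian of $y^2=xf(x)$. Let $M\subset J[2]$ be generated by $(0,0)-\infty$, and let $B=J/M$. Then $B^\vee=J/M^\perp$, and multiplication by 2 factors as
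$$J\xrightarrow{\phi_M}B\xrightarrow{\phi}B^\vee\xrightarrow{\phi_M^\vee}J .$$
Put $\psi=\phi\circ\phi_M$.

Let $\mathcal F$ be a residue class in $P(\mathbb Z)$ modulo some $q\ge1$. Let $\mathcal F(X)$ be the set of its elements with $\delta\ne0$ and $H<X$. We write Avg for the limit, as $X\to\infty$, of the average over $\mathcal F(X)$. This is the ordering used in [O].

### Previous results

Oller [O, Theorem 1.1 and §4.3] proved that the limsup of the average of $\#\mathrm{Sel}_\phi B$ is at most 6. Using work of Koymans and Smith [KS], he showed that the moments of $\#\mathrm{Sel}_{\phi_M}J$ are bounded. He also showed that the averages for $\phi_M^\vee$ and $\psi^\vee$ have order $\log X$. Boundedness for $\psi$ is left open in the final remark of [O].

Koymans and Smith conjecture the order of growth of Selmer moments in geometric families. They prove their conjecture when the Galois module is constant, which $J[2]$ is not. I know of no earlier constant bound for the average of $\#\mathrm{Sel}_2J$, or for the average rank, in this family. In genus 1 the average of $\#\mathrm{Sel}_2$ is infinite, by work of Klagsbrun and Lemke Oliver.

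For the families of all monic odd or even hyperelliptic curves [BG, SW], the recent treatment [BSW2] gives the upper bounds 3 and 6. The obstacle to matching lower bounds in such problems is a tail estimate; see [L, Conjecture 8.19]. Our family has density zero in the odd family.

### New results

**Theorem 1.** $\operatorname{Avg}\#\mathrm{Sel}_\phi B=6$.

**Theorem 2.** $\operatorname{Avg}\#\mathrm{Sel}_2J=6$. Hence the limsup of the average rank of $J(\mathbb Q)$ is at most $3/2$.

**Theorem 3.** $\operatorname{Avg}\#\mathrm{Sel}_\psi J=2$, and $\operatorname{Avg}(\#\mathrm{Sel}_{\phi_M}J)^\kappa=1$ for every $\kappa\ge0$.

**Corollary 4.** For all but $o(X^D)$ of the $f\in\mathcal F(X)$, we have $\dim_{\mathbb F_2}\text{Ш}(B^\vee)[\phi_M^\vee]=(1+o(1))\log\log X$.

The upper bound in Theorem 1 is Oller's, and we prove the lower bound. Theorems 2 and 3 use none of the counting results of [O].

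### Method

We use the averaging method of Bhargava and Shankar [BS] and Oller's representation of type $C$. There are three further ingredients.

1. A cusp estimate that covers all but the obvious classes (§4).
2. A power-saving tail estimate, deduced from Hecke's theorem on the different (§5). Converting weak divisibility of the discriminant into a codimension-two condition is an idea of [BSW1], where it is applied to distinguished orbits. Square roots of the different were related to orbits in [Sw].
3. An asymptotic count of symmetric matrices satisfying a half-dimensional sieve condition (§6). The ternary analogue is due to Gamburd, Ghosh, Sarnak and Whang [GGSW], who also use the mass formula. Here the condition is imposed on two matrices, and this cancels the factor $\log X$ in Oller's orbit count.

Throughout, $a=2(N+1)$ and $\mathbb Q_\infty=\mathbb R$. Let $\mathcal F_p$ be the closure of $\mathcal F$ in $P(\mathbb Z_p)$, and let $\mathcal F_\infty=\{H<1\}$. Then
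$$\#\mathcal F(X)\sim\operatorname{vol}(\mathcal F)X^D,\qquad \operatorname{vol}(\mathcal F)=\prod_{p\le\infty}\operatorname{vol}(\mathcal F_p).$$

## 2. Orbits and local conditions

Let $k$ be a field of characteristic not 2, let $\delta(f)\ne0$, and put $L=k[x]/(f)=k[\beta]$. Then $J[2]\cong\operatorname{Res}_{L/k}\mu_2$. Under this isomorphism $M$ is the diagonal $\mu_2$ and $M^\perp$ is the kernel of the norm. Thus $H^1(k,J[2])=L^\times/L^{\times2}$.

For $k=\mathbb Q_p$ with $p\le\infty$, let $W_p$ be the Kummer image. It contains $-\beta$, the image of $(0,0)-\infty$, and
$$\#W_p=|2|_p^{-n}\,\#\mu_2(L).\tag{2.1}$$
It is locally constant in $f$, because its order is, and divisors representing its elements deform with $f$.

Let $\mathrm{Sym}$ be the space of symmetric $N\times N$ matrices. The group $G=\mathrm{GL}_N$ acts on $V=\mathrm{Sym}\times\mathrm{Sym}$ by
$$g(A,C)=(gAg^t,\;g^{-t}Cg^{-1}).$$
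To $v=(A,C)$ attach the $A$-self-adjoint operator $T=-CA$ and its characteristic polynomial $f$. Call $v$ *regular* if $\delta(f)\neq0$.

Regular orbits classify quadratic spaces equipped with a self-adjoint operator. So the orbits with polynomial $f$ correspond to the classes $\alpha\in L^\times/L^{\times2}$, where $T$ is multiplication by $\beta$ and $A$ is the form
$$q_\alpha(\xi,\xi')=\operatorname{Tr}\big(\alpha\xi\xi'/f'(\beta)\big).$$
The stabiliser is $\mu_2(L)$, and over a local field the action on the regular locus is proper. The pair $(C,A)$ has class $-\alpha\beta$. We have $\det A\equiv(-1)^n\mathrm N\alpha$ modulo squares.

We use three terms.

- A regular $v$ is *scalar* if $\alpha\in k^\times L^{\times2}\cup\beta k^\times L^{\times2}$.
- A regular $v\in V(\mathbb Q_p)$ is *soluble* if $\alpha\in W_p$.
- A nondegenerate $A\in\mathrm{Sym}(k)$ is *admissible* if $A\oplus\langle1\rangle$ has Witt index $n$.

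By Witt cancellation, the admissible matrices of determinant $m$ form one $\mathrm{SL}_N(k)$-orbit. It is the orbit of
$$A_m=\mathbb H^{n-1}\oplus\langle-1,(-1)^nm\rangle,$$
where $\mathbb H$ is the hyperbolic plane. Admissibility over $\mathbb Q$ is a local property, by Hasse–Minkowski.

For odd $p$, unimodular matrices over $\mathbb Z_p$ are admissible. If $A$ is integral and $\operatorname{ord}_p\det A=1$, write $A=A'\oplus\langle pu\rangle$ with $A'$ unimodular. By Springer's theorem,
$$A\text{ is admissible}\iff A'\oplus\langle1\rangle\text{ is split modulo }p.\tag{2.2}$$
This prescribes the square class of $\det A'$.

Representatives of $\alpha$ in $V(\mathbb Z_p)$ come from lattices $\Lambda\subset L$ satisfying
$$\Lambda\subset\Lambda^\#,\qquad\beta\Lambda^\#\subset\Lambda,$$
where $\#$ denotes the dual for $q_\alpha$; compare [O, §5]. If $\mathbb Z_p[\beta]$ is maximal, then $\Lambda$ is a fractional ideal and $\Lambda^\#=\alpha^{-1}\Lambda^{-1}$. The condition then reads
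$$\alpha\Lambda^2\text{ is an integral ideal dividing }(\beta).\tag{2.3}$$
This ideal has norm $p^{\operatorname{ord}_p\det A}$. In general, (2.3) holds on each maximal direct factor of $\mathbb Z_p[\beta]$.

**Lemma 2.1.**

(a) If $(A,C)$ is soluble, then $A$ and $C$ are admissible.

(b) Let $f\in P(\mathbb Z_p)$. Every class has a representative in $p^{-1}V(\mathbb Z_p)$. If $p\nmid a$, every soluble class has one in $V(\mathbb Z_p)$.

(c) Let $p\nmid a$, $v\in V(\mathbb Z_p)$ and $p^2\nmid\delta(f)$. Then $gv$ is integral only for $g\in G(\mathbb Z_p)$. The point $v$ is soluble if and only if $A$ and $C$ are admissible. If also $p\mid f(0)$, no nonsquare in $\mathbb Z_p^\times$ lies in $W_p$.

*Proof.* We use [BG, Propositions 5.2 and 8.5] for the polynomial $xf(x)$. For $\alpha\in W_p$, they say that the form $\langle \mathrm N\alpha/f(0)\rangle\oplus q_{\alpha/\beta}$ on $\mathbb Q_p\times L$ is isometric to $\mathbb H^n\oplus\langle1\rangle$. If $f$ is integral and $p\nmid a$, they also give a self-dual lattice $I$ stable under $(0,\beta)$.

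(a) In the Witt group, the isometry gives $q_{-\alpha\beta}+\langle1\rangle=\langle \mathrm N\alpha/f(0)\rangle$. So $C$ is admissible. Applying this to $-\alpha\beta\in W_p$ shows that $A$ is admissible.

(b) Any $q_\alpha$ has a fractional $\mathcal O_L$-ideal $\Lambda$ with $\Lambda\subset\Lambda^\#\subset p^{-1}\Lambda$. This proves the first claim.

For the second, take $\Lambda=I\cap L$. Its dual for $q_{\alpha/\beta}$ is the projection of $I$ to $L$. This projection contains $\Lambda$ and is mapped into $\Lambda$ by $\beta$. So $\pm\alpha\beta$ have integral representatives. Now replace $\alpha$ by $-\alpha\beta$.

(c) The ring $\mathbb Z_p[\beta]$ is maximal, and $(\beta)$ is trivial or prime. So (2.3) determines $\Lambda$, which proves the first claim.

Let $U$ be the group of unit classes. Then $\#U=\#W_p$ by (2.1). If $p\nmid f(0)$, the integral classes form $U$, so $W_p=U$ by (b). In this case $A$ and $C$ are unimodular, hence admissible.

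If $p\mid f(0)$, then $L=\mathbb Q_p\times L'$ with $L'$ unramified of odd degree. The integral classes form $U\cup(-\beta)U$. For $\alpha=(\alpha_0,\alpha')\in U$, the matrix $A$ is unimodular. By (2.2) and the case $\alpha=1$, the matrix $C$ is admissible exactly when $\mathrm N\alpha'$ is a square. This selects half of $U$, and by symmetry half of $-\beta U$. The selected set contains $W_p$ and has the same size, so it equals $W_p$. The last claim follows because $[L':\mathbb Q_p]$ is odd. ∎

### A locus of codimension two

Let $Z\subset V$ be the closed set on which at least one of the following holds:

- $\det A=\det C=0$;
- $f(0)=\Delta(f)=0$;
- $f$ has at most $N-2$ distinct roots;
- $T$ is *derogatory*, meaning that $1,T,\dots,T^{N-1}$ are linearly dependent.

Fix integral equations for $Z$. They describe the same conditions in all large characteristics. Call $v\in V(\mathbb Z_p)$ *bad* if $p^2\mid\delta(f)$ or $v\bmod p\in Z$.

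**Lemma 2.2.** The set $Z$ has codimension at least 2 in $V$, and in each slice $\{A\}\times\mathrm{Sym}$ with $\det A\ne0$. The bad points have density $O(p^{-2})$ in $V(\mathbb Z_p)$, and also in the slice of any fixed unimodular $A\in\mathrm{Sym}(\mathbb Z)$.

*Proof.* By the symmetry between $A$ and $C$, it suffices to treat slices. Over $\mathbb C$ we may take $A=1$.

The homogeneous functions $c_1,\dots,c_N$ have no common zero on diagonal matrices except $0$. So every fibre of $T\mapsto f$ has codimension $N$. This handles the second and third conditions.

If $f$ has $N-1$ distinct roots, the derogatory $T$ form one $\mathrm O_N$-orbit with a one-dimensional stabiliser. These orbits sweep out a set of dimension $(N-1)+\binom N2-1=D-2$.

The map $T\mapsto f$ is smooth at non-derogatory $T$, since the gradient of $\operatorname{tr}T^i$ is $iT^{i-1}$. So the hypersurface $\delta=0$ is smooth outside $Z$, and this remains true modulo large primes. The density bound follows. ∎

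**Lemma 2.3.** Let $p$ be large. Let $v\in V(\mathbb Z_p)$ be regular, with $p^2\nmid\det A$ and $v\bmod p\notin Z$. Consider the $g\in G(\mathbb Q_p)$ for which $gv$ has the same properties. They form one coset $G(\mathbb Z_p)g$ if $p^2\nmid\Delta(f)$, and at most $4(1+\operatorname{ord}_p\Delta(f))$ cosets otherwise.

*Proof.* We count lattices. If $p^2\nmid\Delta$, then $\alpha\Lambda^2$ is trivial or prime, and this determines $\Lambda$.

Otherwise $p\nmid f(0)$, so $\Lambda$ is self-dual. Also $\mathbb Z_p[\beta]=R_1\times R_2$, with $R_1$ étale and $R_2$ an order in a quadratic algebra $K$. The $R_1$-part of $\Lambda$ is unique.

The $R_2$-part is principal over its multiplier ring $R'$, for which there are at most $1+\operatorname{ord}_p\Delta$ choices. Two self-dual principal $R'$-ideals differ by an element of $(\mathcal O_K^\times/R'^\times)[2]$. This group has order at most 4. ∎

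## 3. Sieves

We use two standard facts about lattice points in boxes of fixed dimension [IK, Chapters 6 and 7].

**(S1)** Suppose the sides are at least $z^{10}$. For each $p\le z$, remove classes modulo $p^2$ of density $\omega_p=O(1/p)$. The surviving proportion is $\ll\exp(-\sum_{p\le z}\omega_p)$.

**(S2)** Suppose the sides are at least $z$. Remove a fixed positive proportion of the classes modulo every large prime. The surviving proportion is $O(z^{-1/3})$.

Exactly half of the corank-one matrices over $\mathbb F_p$ satisfy (2.2), as one sees by scaling by a nonsquare. So the inadmissible matrices with $\operatorname{ord}_p\det=1$ have density $1/(2p)+O(p^{-2})$. As in Serre's work [Se], (S1) gives
$$\text{the admissible proportion of a box with sides}\ge z\ge2\text{ is }O\big((\log z)^{-1/2}\big).\tag{3.1}$$

Fact (S2) applies to each of three sets of points of $V$: those with $f$ reducible, those with $\mathrm N\alpha$ a square, and the scalar points. Indeed, every $f\in P(\mathbb F_p)$ with $\delta\neq0$ has exactly $\#G(\mathbb F_p)$ preimages. A positive proportion of these $f$ are irreducible, and a positive proportion split completely. A split $f$ has $2^N$ orbits of equal size. Half of them have nonsquare norm, and at most 4 are scalar.

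We also need a uniform version of the geometric sieve of Ekedahl, Poonen and Bhargava.

**Lemma 3.1.** Let $F\neq0,F_1,\dots,F_k\in\mathbb Z[x_1,\dots,x_d]$ have no common factor over $\mathbb Q$. Suppose that $d$, $k$ and the degrees are $O(1)$, and that the coefficients are $X^{O(1)}$. Consider a box with coordinates $X^{O(1)}$ and sides at least $z\ge2$. The proportion of its integer points at which all these polynomials vanish modulo some prime $p>z$, not dividing the content of $F$, is $O(z^{-1}\log X)$.

*Proof.* For some bounded integer $t$, the polynomial $F^*=\sum t^iF_i$ is coprime to $F$. Cover the box by cubes of side $z$. After a bounded unimodular change of variables, the leading coefficient of $F$ in $x_d$ is a nonzero integer $c$.

There are $O(\log X)$ primes dividing $c$. Each relevant one accounts for a proportion $O(1/z)$, since $F\not\equiv0\pmod p$.

The resultant $R=\operatorname{Res}_{x_d}(F,F^*)$ is nonzero, so it vanishes at a proportion $O(1/z)$ of the points. For every other choice of $x_1,\dots,x_{d-1}$, there are $O(\log X)$ primes dividing $R$. Each such prime $p>z$ with $p\nmid c$ allows $O(1)$ values of $x_d$ in a cube. ∎

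## 4. The cusp

By reduction theory, $G(\mathbb R)/G(\mathbb Z)$ is covered by elements
$$g=g_0\operatorname{diag}(e^{-y_1},\dots,e^{-y_N}),\qquad y_1\le\dots\le y_N,$$
with $g_0$ in a fixed compact set. The integral of a function $F\ge0$ is $\ll\int(\sup_{g_0}F)\,\theta(y)\,dy$, where
$$\theta(y)=\exp\Big(-\sum_{i<j}(y_j-y_i)\Big).$$

Suppose $(A,C)\in a^{-1}V(\mathbb Z)$ and $g(A,C/X)$ lies in a fixed bounded set. After shifting all the $y_i$ by a constant, we have, with $\ell=\log X+O(1)$,
$$|aA_{ij}|\le e^{y_i+y_j},\qquad|aC_{ij}|\le e^{\ell-y_i-y_j}.\tag{4.1}$$
Let $b(y)$ be the number of lattice points in this box. Put $s=y_N-y_1$ and $\mu=\frac2N\sum y_i$.

**Lemma 4.1.** If the box contains a regular non-scalar lattice point, then $0\le\mu\le\ell$ and
$$b(y)\theta(y)\ll X^De^{-s/(2N)}.$$

*Proof.* Put $i'=N+1-i$. For $i\le n$ write $y_i=m_i-r_i$ and $y_{i'}=m_i+r_i$. Then $s/2=r_1\ge\dots\ge r_n\ge0$. An invertible matrix has no zero block of size $i\times i'$. Hence $0\le2m_i\le\ell$, and so $0\le\mu\le\ell$.

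Let $E_k$ be the span of the first $k$ basis vectors, and $F_k$ the span of the last $k$.

*Claim 1: $r_k-r_{k+1}\le\ell$ for $k<n$, and $2r_n\le\ell$.*

Otherwise, for some $k\le n$, we have $y_k+y_{N-k}<0$ and $y_{k+1}+y_{k'}>\ell$. Then $AE_k\subset F_k$ and $CF_k\subset E_k$. So $E_k$ is isotropic and $T$-stable. This is impossible, because a self-adjoint operator with distinct eigenvalues has no isotropic eigenvector.

*Claim 2: $r_{n-1}+r_n\le3\ell/2$.*

Otherwise Claim 1 gives $4r_n>\ell$, so $2y_n<0$ or $2y_{n+1}>\ell$. By the symmetry between $A$ and $C$, assume the former. Then $AE_n=F_n$, and $E_n$ is isotropic. Also $y_{n+1}+y_{n+2}>\ell$, so $CF_{n-1}\subset E_n$.

Thus $T$ maps a hyperplane of $E_n$ into $E_n$. Imposing $n-1$ linear conditions, we find $\xi\ne0$ with $\xi,T\xi,\dots,T^{n-1}\xi\in E_n$. Hence
$$\operatorname{Tr}\big(\alpha\xi^2\beta^j/f'(\beta)\big)=0\qquad(0\le j\le N-2).$$
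This forces $\alpha\xi^2\in\mathbb Q^\times$. So the point is scalar, a contradiction.

*The estimate.* Let $d(t)$ be the distance from $t$ to $[0,\ell]$. Then $b(y)\theta(y)\ll X^De^E$, where
$$E=\sum_{i\le j}d(y_i+y_j)-\sum_{i\le n}\big(4(n-i)+2\big)r_i.$$
The sums $y_i+y_j$ are the numbers $2m_i$ and $2m_i\pm2r_i$, together with $m_i+m_j\pm(r_i+r_j)$ and $m_i+m_j\pm(r_i-r_j)$ for $i<j\le n$. For $c\in[0,\ell]$ and $t\ge0$,
$$d(c+t)+d(c-t)\le2t-\min(t,\ell).$$
Therefore $E\le\sum_{i\le n}(2r_i-R_i)$, where
$$R_i=\min(2r_i,\ell)+\sum_{i<j\le n}\min(r_i+r_j,\ell)+\sum_{i<j\le n}\min(r_i-r_j,\ell).$$

Claim 1 gives $R_n=2r_n$. Now let $k=n-i\ge1$. By Claim 1, the last sum is at least $\sum_{j>i}(r_{j-1}-r_j)=r_i-r_n$. The two claims give $r_i+r_n\le(k+\frac12)\ell$. So each of the other $k+1$ terms is at least $(r_i+r_n)/(k+\frac12)$.

Thus $R_i\ge2r_i+r_i/N$ for $i<n$. Since $n\ge2$, we get $E\le-r_1/N$. ∎

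If $s\le\mu/4$, the sides of the $A$-box are at least $e^{\mu/2}$, and (3.1) applies. So in all cases the admissible proportion of that box is $\ll\sqrt{(1+s)/(1+\mu)}$. The same holds for $C$ with $\ell-\mu$ in place of $\mu$. Let $b^{\rm adm}(y)$ count the regular non-scalar points with $A$ and $C$ admissible. Then
$$b^{\rm adm}(y)\,\theta(y)\ll\frac{X^De^{-s/(3N)}}{\sqrt{(1+\mu)(1+\ell-\mu)}}.\tag{4.2}$$

There is a simpler bound for one matrix. Suppose the $A$-box contains a nondegenerate matrix, so that all $m_i\ge0$. For $c,t\ge0$ we have $(-c-t)_++(-c+t)_+\le t$. The same computation now gives the exponent $-\sum2(n-i)r_i\le-s$. Hence
$$\#\{\text{admissible }A\text{ in the box}\}\cdot\theta(y)\ll e^{D\mu}(1+\mu)^{-1/2}e^{-s/2}.\tag{4.3}$$

Finally, every regular real orbit with $H(f)\le1$ has a representative with $A=\operatorname{diag}(\pm1)$ and $C$ bounded. To see this, decompose $L$ into copies of $\mathbb R$ and $\mathbb C$. We may therefore fix a continuous $\Psi_\infty\ge0$, compactly supported in $\{\det A\neq0\}$, with $\int_{G(\mathbb R)}\Psi_\infty(gv)\,dg\ge1$ on all these orbits.

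## 5. The tail estimate

For $f\in P(\mathbb Z)$ with $\delta(f)\neq0$, let $\mathcal E_f\subset L^\times/L^{\times2}$ be the group of classes with even valuation at every finite prime. For $0<\eta<1/2$, let $\mathcal B_\eta(X)$ be the set of such $f$ with $H(f)<X$ and with $p^2\mid\Delta(f)$ for some prime $p>X^\eta$.

By [BSW1, Theorem 1.5],
$$\#\mathcal B_\eta(X)\ll_\varepsilon X^{D-\eta+\varepsilon}+X^{D-1/5+\varepsilon}.\tag{5.1}$$
We show that a power saving survives when $f$ is weighted by $\#\mathcal E_f$.

**Theorem 5.1.** There is $\eta'>0$ such that $\displaystyle\sum_{f\in\mathcal B_\eta(X)}\#\mathcal E_f\ll X^{D-\eta'}$.

*Proof.* Hecke's theorem [H, Theorem 176] says that the different of a number field is a square in its class group. Apply it to each factor of $L$, and let $\mathfrak d$ be the different of $L$. We obtain a whole coset of $\mathcal E_f$ consisting of classes $\alpha$ for which some fractional $\mathcal O_L$-ideal $\Lambda$ satisfies
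$$\alpha\Lambda^2/f'(\beta)=\mathfrak d^{-1}.$$
Such a $\Lambda$ is self-dual for $q_\alpha$. It gives a point $v\in V(\mathbb Z)$ of class $\alpha$ with $\det A=\pm1$.

Let $p>X^\eta$ with $p^2\mid\Delta(f)$. We claim that $v\bmod p\in Z$.

- Suppose $p\mid[\mathcal O_L:\mathbb Z[\beta]]$. Then $h(\beta)\in p\mathcal O_L$ for some $h\in\mathbb Z[x]$ of degree less than $N$ that is nonzero modulo $p$. Since $\Lambda$ is an $\mathcal O_L$-module, $h(T)\equiv0\pmod p$. So $T$ is derogatory modulo $p$.
- Otherwise $\mathbb Z_p[\beta]$ is maximal, and it is tamely ramified because $p>N$ for large $X$. So $f\bmod p$ has $N-\operatorname{ord}_p\Delta(f)\le N-2$ distinct roots.

A squarefree integer lying in $\mathcal E_f$ divides $\Delta(f)$. So the coset contains $O(X^\varepsilon)$ scalar classes, and (5.1) bounds their total contribution.

The non-scalar classes give distinct $G(\mathbb Z)$-orbits. By unfolding, their total number is
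$$\ll\int_{G(\mathbb R)/G(\mathbb Z)}\sum_v\Psi_\infty\big(g(A,C/X)\big)\,dg.$$
Here $v$ runs over regular non-scalar integral points with $\det A=\pm1$ that reduce into $Z$ modulo some $p>X^\eta$. The support of $\Psi_\infty$ forces $\mu=O(1)$.

By Lemma 4.1, the range $s>\frac14\log X$ contributes $O(X^{D-1/(9N)})$.

In the remaining range, the sides of the $C$-box are $\gg X^{1/2}$. Fix $A$, and apply Lemma 3.1 in the variable $C$ to $F=\delta$ and the equations of $Z$. They have no common factor, by Lemma 2.2. Also $F$ is nonzero modulo every odd prime, because $A$ is unimodular. We save a factor $X^{-\eta}\log X$ over $b(y)$. By Lemma 4.1, this range contributes $O(X^{D-\eta}\log X)$. ∎

**Corollary 5.2.** Fix a large $w$, and compact sets $\Omega_p$ of regular elements of $V(\mathbb Q_p)$ for $p\le w$ and $p=\infty$. For some $\eta''>0$ and all $Y>0$, there are $O(X^{D-\eta''})$ points $v\in V(\mathbb Q)$ such that:

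1. $(A/Y,\,YC/X)\in\Omega_\infty$, and $v\in\Omega_p$ for $p\le w$;
2. for all $p>w$, we have $v\in V(\mathbb Z_p)$, $p^2\nmid\det A$ and $v\bmod p\notin Z$;
3. $f\in P(\mathbb Z)$, and $p^2\mid\Delta(f)$ for some $p>X^\eta$.

*Proof.* We have $H(f)\ll X$. By (2.3), $\alpha$ has even valuation at the primes above each $p>w$ with $p\nmid\delta(f)$. So each $f$ accounts for $O(X^\varepsilon\#\mathcal E_f)$ rational orbits.

Fix one point $v$, and consider the $\gamma\in G(\mathbb Q)$ for which $\gamma v$ also satisfies the conditions. By properness, $\gamma$ lies in fixed compact sets at $\infty$ and at each $p\le w$. By Lemma 2.3, it lies in one of $O(X^\varepsilon)$ cosets of $\prod_{p>w}G(\mathbb Z_p)$. Since $G(\mathbb Q)$ is discrete in $G(\mathbb A)$, each coset allows $O(1)$ elements $\gamma$. Now apply Theorem 5.1. ∎

## 6. Counting admissible matrices

Fix $w\ge a$. Let $\mathcal A$ be the set of matrices in $a^{-1}\mathrm{Sym}(\mathbb Z)$ that are admissible over $\mathbb Q$. Let $\mathcal A^\flat$ be the subset with $p^2\nmid\det A$ for all $p>w$.

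**Proposition 6.1.** On $\mathrm{Sym}(\mathbb R)\times\prod_{p\le w}a^{-1}\mathrm{Sym}(\mathbb Z_p)$, let $\nu_Y$ give mass $Y^{-D}\sqrt{\log Y}$ to each point $(A/Y,A)$ with $A\in\mathcal A$. As $Y\to\infty$, the measure $\nu_Y$ converges vaguely to $\kappa_w$ times Haar measure restricted to the tuples with all components admissible. Here
$$\kappa_w=\frac{2+O(1/w)}{\sqrt{\pi N}}\prod_{p\le w}(1-1/p)^{-1/2}.$$
The same statement holds for $\mathcal A^\flat$.

*Proof.* Apply (S1) in small real cubes and residue classes. It shows that the $\nu_Y$ are locally bounded, and that every limit point is bounded by a multiple of Haar measure. So the degenerate locus carries no limiting mass.

It therefore suffices to use test functions $\varphi_\infty\prod_{p\le w}\varphi_p\ge0$, where each factor is compactly supported on admissible matrices, $\varphi_\infty$ is continuous, and the $\varphi_p$ are locally constant. For $p>w$, let $\varphi_p$ be the indicator of the local condition defining $\mathcal A$ or $\mathcal A^\flat$.

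*Step 1: local densities.* Let $\rho_p(m)$ be the integral of $\varphi_p$ over $\{\det A=m\}$ for the form $dA/d(\det A)$. Then $\int\rho_p=\int\varphi_p$. For finite $p$, the function $\rho_p$ is locally constant on $\mathbb Q_p^\times$. For $p>w$ and $k=\operatorname{ord}_pm$, we claim that
$$\rho_p(m)=\begin{cases}1+O(p^{-2})&k=0,\\ \lambda_p=\frac12+O(p^{-1})&k=1,\\ O(p^{k/4})&k\ge2,\end{cases}\tag{6.1}$$
where $\lambda_p$ does not depend on $m$.

For $k=0$ the density is $p^{1-D}\#\mathrm{SL}_N(\mathbb F_p)/\#\mathrm{SO}_N^\pm(\mathbb F_p)$, and the claim follows since $N\ge4$. For $k=1$ it is $p^{1-D}$ times half the number of corank-one matrices over $\mathbb F_p$, by Hensel's lemma and (2.2).

For $k\geq2$, let $P_r(k)$ be the probability that $p^k$ divides the determinant of a symmetric $r\times r$ matrix over $\mathbb Z_p$. Schur complements give, for $k\geq 1$,
$$P_r(k)=\sum_{i=1}^r\pi_{r,i}P_i(k-i).$$
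Here $\pi_{r,i}\ll p^{-i}$ is the probability of corank $i$ modulo $p$, and $\pi_{r,r}\le p^{-r}$. Induction on $r$ and $k$ gives $P_r(k)\ll_rp^{-3k/4}$. Since $\rho_p$ is constant on $m\mathbb Z_p^{\times2}$, the claim follows.

The condition $p^2\mid\det A$ has density $O(p^{-2})$. So $\int\varphi_p=1-\frac1{2p}+O(p^{-2})$ for $p>w$.

*Step 2: summing over the determinant.* We claim that, as $t\to\infty$,
$$\frac{\sqrt{\pi\log t}}t\sum_{m\in\mathbb Q^\times}\rho_\infty(m/t)\prod_p\rho_p(m)\longrightarrow\int\varphi_\infty\cdot\prod_p\Big((1-1/p)^{-1/2}\int\varphi_p\Big).\tag{6.2}$$

For squarefree $m$ put $\lambda(m)=\prod_{p\mid m}\lambda_p$. Fix $K\ge w$. By the Selberg–Delange theorem [T, Chapter II.5], the sum of $\lambda(m)$ over squarefree $m\le t$ with no prime factor $\le K$ is asymptotic to
$$\frac t{\sqrt{\pi\log t}}\prod_{p\le K}(1-1/p)^{1/2}\prod_{p>K}(1-1/p)^{1/2}(1+\lambda_p/p).$$
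Twisting by Dirichlet characters shows that this sum is equidistributed among the reduced classes to any fixed modulus composed of primes $\le K$.

In (6.2) write $m=\pm m_0m_1$, where $m_1$ is the product of the $p>w$ with $\operatorname{ord}_pm=1$. Fix the sign and $m_0$, and take $K$ larger than the primes in $m_0$. By (6.1), the factors $\rho_p(m)$ with $p>K$ and $p\nmid m$ have product $1+O(1/K)$. Once the part of $m_1$ supported on primes $\le K$ is fixed, the factors with $p\le K$ depend only on a residue class. Applying the displayed asymptotic and letting $K\to\infty$ gives (6.2) for this sign and this $m_0$, with the integrals restricted to the corresponding sign and valuations.

By (6.1), the normalised contribution of $m_0$ is $O(m_0^{-3/4+\varepsilon})$, uniformly in $t$. Up to finitely many factors supported on primes $\le w$, the number $m_0$ is squarefull. So these bounds are summable, and dominated convergence proves (6.2).

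*Step 3: the mean value.* For $g\in\mathrm{SL}_N(\mathbb R)$ put
$$F_Y(g)=Y^{-D}\sqrt{\log Y}\sum_{A\in\mathrm{Sym}(\mathbb Q)}\varphi_\infty(gAg^t/Y)\prod_p\varphi_p(A).$$
This is a function on $\mathrm{SL}_N(\mathbb R)/\Gamma$ for a congruence subgroup $\Gamma$ preserving all the $\varphi_p$. By strong approximation, its mean equals the corresponding mean over $\mathrm{SL}_N(\mathbb A)/\mathrm{SL}_N(\mathbb Q)$.

The terms of determinant $m$ lie in the single rational orbit of $A_m$. Unfold the integral over this orbit. The Tamagawa numbers of $\mathrm{SL}_N$ and $\mathrm{SO}(A_m)$ are 1 and 2 [W], and $dA/d(\det A)$ is an invariant gauge form on their quotient. So the mean of $F_Y$ is
$$2Y^{-N}\sqrt{\log Y}\sum_m\rho_\infty(m/Y^N)\prod_p\rho_p(m).$$
By (6.2), this tends to $\kappa_w\int\varphi_\infty\prod_{p\le w}\int\varphi_p$, with $\kappa_w$ of the stated form.

*Step 4: removing the mean.* Keep the $\varphi_p$ fixed. Pass to a subsequence along which the resulting measures on $\mathrm{Sym}(\mathbb R)$ converge. The limit has a bounded $\Gamma$-invariant density.

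The real admissible matrices of determinant $m$ form $\mathrm{SL}_N(\mathbb R)/\mathrm{SO}(A_m)(\mathbb R)$. The stabiliser is noncompact because $n\ge2$. By Moore's theorem [M], $\Gamma$ acts ergodically on this space. So on the admissible set the density depends only on $\det A$.

It follows that $F_Y(g)$ converges along the subsequence to a constant independent of $g$. The bound (4.3), with $\mu=\log Y+O(1)$, allows dominated convergence. So this constant is the limit of the means in Step 3. ∎

## 7. Proofs of Theorems 2 and 3

### Scalar classes

Let $e(f)$ be the number of squarefree integers whose class in $L^\times/L^{\times2}$ lies in $\mathrm{Sel}_2J$.

**Lemma 7.1.** All moments of $e(f)$ are bounded, and $e(f)=1$ outside a set of density zero.

*Proof.* Let $d$ be such an integer, and let $p\mid d$ with $p\nmid a$. By Lemma 2.1(b) and (2.3), $f\bmod p$ has no simple nonzero root. So it has at most $n\le N-2$ distinct roots.

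Let $Q_f$ be the product of the primes $p\nmid a$ modulo which $f$ has at most $N-2$ distinct roots. This condition has density $O(p^{-2})$. We have $d\mid aQ_f$, and $Q_f\le|\Delta(f)|\le X^{N^2}$ for large $X$.

The product $r$ of the smallest $\lfloor\omega(Q_f)/N^2\rfloor$ primes dividing $Q_f$ is at most $X$. It satisfies $e(f)\ll2^{N^2\omega(r)}$. Hence
$$\sum_{f\in\mathcal F(X)}e(f)^\kappa\ll X^D\sum_{r\le X}O_\kappa(1)^{\omega(r)}r^{-2}\ll X^D.$$

By Lemma 3.1 and a count of residue classes, the $f$ for which $Q_f$ has a prime factor above $w$ have upper density $O(1/w)$. For the other $f$, only finitely many $d$ can occur.

Fix $d\neq1$. By Lemma 2.1(c), for each $p\nmid a$ with $(d/p)=-1$, the polynomial $f$ must avoid the set $\{p\,\|\,f(0),\ p\nmid\Delta(f)\}$. This set has density $1/p+O(p^{-2})$, and the sum of these densities diverges. So $d$ occurs with density zero. ∎

The classes $1$ and $-\beta$ lie in $\mathrm{Sel}_2J$, and they are distinct unless $f(0)$ is a square. There are at most $2e(f)$ scalar Selmer classes. By Lemma 7.1 and Cauchy–Schwarz, their average number is 2. Likewise, the average number with square norm is 1.

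### Non-scalar classes

Let $\sigma(f)$ be the number of non-scalar classes in $\mathrm{Sel}_2J$. We show that $\operatorname{Avg}\sigma=4$.

**Local weights.** Let $\omega_G=(\det g)^{-N}\bigwedge dg_{ij}$. Put $\tau_\infty=1$ and $\tau_p=\prod_{i=1}^N(1-p^{-i})$. Give $G(\mathbb Q_p)$ the measure $|\omega_G|/\tau_p$, so that $G(\mathbb Z_p)$ has volume 1. Write $O_\Phi(v)=\int\Phi(gv)\,dg$. Then
$$\int_{V(\mathbb Q_p)}\Phi=|2|_p^N\,\tau_p\int_{P(\mathbb Q_p)}\ \sum_{\text{orbits }v\text{ over }f}\frac{O_\Phi(v)}{\#\mu_2(L)}\,df.\tag{7.1}$$
To check the constant, use the slice $A=1$, $T=\operatorname{diag}(\beta_i)$ over an algebraic closure. The action map has Jacobian $\pm2^N\prod_{i<j}(\beta_i-\beta_j)$, while $df=\pm\prod_{i<j}(\beta_i-\beta_j)\,d\beta$.

For finite $p$ let $\Psi_p$ be the indicator of $a^{-1}V(\mathbb Z_p)$, and take $\Psi_\infty$ from §4. Let $\Sigma_p$ be the set of soluble $v$ with $f\in\mathcal F_p$. We have $O_{\Psi_p}\ge1$ on $\Sigma_p$, by Lemma 2.1(b) and the choice of $\Psi_\infty$. Define
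$$\Phi_p=\mathbf 1_{\Sigma_p}\Psi_p/O_{\Psi_p}.$$
Then $\Phi_p\le\Psi_p$ and $O_{\Phi_p}=\mathbf 1_{\Sigma_p}$. The function $\Phi_p$ is continuous almost everywhere, and it vanishes unless $A$ and $C$ are admissible. By (2.1) and (7.1),
$$\int\Phi_p=|2|_p^n\,\tau_p\operatorname{vol}(\mathcal F_p).\tag{7.2}$$
If $p\nmid aq$, Lemma 2.1(c) gives $\Phi_p(v)=1$ for every integral pair of admissible matrices with $p^2\nmid\delta(f)$.

**Unfolding.** The sum $\sum_{f\in\mathcal F(X)}\sigma(f)$ equals the integral over $G(\mathbb A)/G(\mathbb Q)$ of
$$\sum_{v\text{ non-scalar}}\#\mu_2(L)\,\Phi_\infty\big(g_\infty(A,C/X)\big)\prod_p\Phi_p(g_pv).$$
Since $G$ has class number one, this is an integral over $\mathrm{GL}_N^+(\mathbb R)/\mathrm{SL}_N(\mathbb Z)$. Write $g_\infty=X^{-u/2}g$ with $g\in\mathrm{SL}_N(\mathbb R)$. The measure becomes $n\log X\,du\,dg$, and $\mathrm{SL}_N(\mathbb R)/\mathrm{SL}_N(\mathbb Z)$ has volume $\zeta^*=\zeta(2)\cdots\zeta(N)$. Thus
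$$X^{-D}\sum_{f\in\mathcal F(X)}\sigma(f)=n\iint I_X(g,u)\,du\,dg,\tag{7.3}$$
where
$$I_X(g,u)=\frac{\log X}{X^D}\sum_{v\text{ non-scalar}}\#\mu_2(L)\,\Phi_\infty\big(g(A/X^u,\,C/X^{1-u})\big)\prod_p\Phi_p(v).$$

**Lemma 7.2.** For fixed $g$ and $0<u<1$,
$$I_X(g,u)\longrightarrow\frac{8\operatorname{vol}(\mathcal F)}{\pi N\zeta^*\sqrt{u(1-u)}}.$$

*Proof.* Put $\eta=\min(u,1-u)/20$ and $z=X^\eta$. By (S2), the scalar points and the points with $f$ reducible number $o(X^D/\log X)$. So we may include the scalar points and replace $\#\mu_2(L)$ by 2. Fix a large $w\geq aq$.

*Upper bound.* Drop the factors $\Phi_p\le1$ for $p>w$, keeping the conditions $A,C\in\mathcal A$. Apply Proposition 6.1 to $\nu_{X^u}\times\nu_{X^{1-u}}$. This gives
$$\limsup I_X\le\frac{2\kappa_w^2}{\sqrt{u(1-u)}}\int\Phi_\infty\prod_{p\le w}\int\Phi_p.\tag{7.4}$$
By (7.2) and the product formula, the right side tends to the stated value as $w\to\infty$.

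*Lower bound.* For $p\le w$ and $p=\infty$, multiply $\Phi_p$ by a cutoff with compact support in the regular locus. This changes its integral by as little as we wish. Sum the product of these functions over $A,C\in\mathcal A^\flat$. Proposition 6.1 gives the corresponding main term of the form (7.4).

A point that is bad at no $p>w$ has $\prod_{p>w}\Phi_p(v)=1$. We bound the number of other points in three steps.

- For $w<p\le z$, apply (S1) inside each bad class modulo $p^2$, sieving both matrices for admissibility at the other primes. By Lemma 2.2, there are $O(p^{-2}X^D/\log X)$ points bad at $p$. The total is $O(X^D/(w\log X))$, with a constant independent of $w$ and of the cutoffs.
- By Lemma 3.1, only $O(X^{D-\eta}\log X)$ points reduce into $Z$ modulo some $p>z$.
- Any remaining bad point lies outside $Z$ modulo every $p>w$. Since $A,C\in\mathcal A^\flat$, it follows that $p^2\nmid f(0)$ for these primes. So $p^2\mid\Delta(f)$ for some $p>z$. By Corollary 5.2 there are $O(X^{D-\eta''})$ such points.

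Let $X\to\infty$, then remove the cutoffs, and then let $w\to\infty$. ∎

In the coordinates of §4, $\mu=u\log X+O(1)$. By (4.2), the region where $s>K$ or $u\notin[\varepsilon,1-\varepsilon]$ contributes $O(e^{-K/(4N)}+\sqrt\varepsilon)+o(1)$ to (7.3). On the remaining region $I_X$ is bounded, again by (4.2). So we may pass to the limit in (7.3):
$$\operatorname{Avg}\sigma=\frac{8n}{\pi N}\int_0^1\frac{du}{\sqrt{u(1-u)}}=4.$$

**Proof of Theorem 2.** The average of $\#\mathrm{Sel}_2J$ is $2+4=6$. If $J(\mathbb Q)$ has rank $r$, the rational 2-torsion point gives $\#\mathrm{Sel}_2J\ge2^{r+1}\ge4r$. This gives the rank bound. ∎

**Proof of Theorem 3.** The group $\mathrm{Sel}_{\phi_M}J\subset\mathbb Q^\times/\mathbb Q^{\times2}$ maps into $\mathrm{Sel}_2J$. So $1\le\#\mathrm{Sel}_{\phi_M}J\le e(f)$. Lemma 7.1 and Cauchy–Schwarz give the second claim.

Restrict (7.3) to classes of square norm. By (S2) the integrand tends to 0 pointwise, and (4.2) still applies. So the average number of non-scalar Selmer classes of square norm is 0. Including the scalar ones, the average is 1.

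The map $\mathrm{Sel}_\psi J\to\mathrm{Sel}_2J$ lands in the classes of square norm. Its kernel is generated by the Kummer class of the rational point of $J[2]/M^\perp\subset B^\vee$, and is isomorphic to the cokernel of $\mathrm N\colon\mu_2(L)\to\mu_2$. This kernel has order at most 2, with equality when $f$ is irreducible. Hence $\operatorname{Avg}\#\mathrm{Sel}_\psi J=2$. ∎

**Proof of Corollary 4.** As in [O, §7], the Greenberg–Wiles formula gives
$$\frac{\#\mathrm{Sel}_{\phi_M^\vee}B^\vee}{\#\mathrm{Sel}_{\phi_M}J}=\prod_{p\le\infty}\frac{\#\mathrm N(W_p)}2.$$
Every factor lies in $[\frac12,4]$. Suppose $p\nmid a$ and $p^2\nmid\delta(f)$. By the proof of Lemma 2.1(c), the factor is 2 if $p\mid f(0)$ and 1 otherwise.

The number of primes with $p^2\mid\delta(f)$ has bounded average. Indeed, each $p\le X^{1/2}$ occurs with frequency $O(p^{-2})$, and each $f$ has $O(1)$ larger such primes. By Theorem 3 and the Hardy–Ramanujan theorem, $\dim\mathrm{Sel}_{\phi_M^\vee}B^\vee=(1+o(1))\log\log X$ for almost all $f$.

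The subgroup coming from rational points is a quotient of $J(\mathbb Q)/2J(\mathbb Q)$. Its order has bounded average by Theorem 2. ∎

## 8. Proof of Theorem 1

Let $A_*$ be the antidiagonal matrix with entries 1. Identify $V'=\{A_*\}\times\mathrm{Sym}$ with the space of $A_*$-self-adjoint operators $T$. The split group $G'=\mathrm{PSO}(A_*)$ acts on $V'$ by conjugation. With its Chevalley $\mathbb Z$-structure, it has class number 1 and Tamagawa number 4.

We use the following facts from [SW, §2] and [O, §4].

- The stabiliser of a regular $T$ is $B[\phi]=M^\perp/M$, and the $G'(k)$-orbits over $f$ inject into $H^1(k,B[\phi])$.
- The map $\iota\colon H^1(k,B[\phi])\to H^1(k,J[2]/M)$ sends the orbit of $T$ to $\alpha$ modulo $k^\times$.
- Every class in the local $\phi$-Kummer image $W'_p$ comes from an orbit, and $\#W_p'=|2|_p^{1-n}\#B[\phi](\mathbb Q_p)$.

Call $T$ *$\phi$-soluble* if its class lies in $W'_p$. The kernel of $\iota$ is generated by the Kummer class $t$ of the nonzero point of $J[2]/M^\perp\subset B^\vee$. The image of $B^\vee(\mathbb Q_p)$ in $W_p$ is the subgroup $W_p^1$ of classes of square norm. So $T$ is $\phi$-soluble exactly when $\alpha\in\mathbb Q_p^\times W_p^1$. In particular, this condition is locally constant.

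Over $\mathbb Q$, the class $t$ vanishes only if the Galois group preserves a partition of the roots into two sets of odd size. So $t\neq0$ for almost all $f$. By Oller's upper bound, it remains to show that the liminf of the average of $\#(\mathrm{Sel}_\phi B\smallsetminus\langle t\rangle)$ is at least 4.

**Lemma 8.1.** Let $p$ be large. Let $T\in V'(\mathbb Z_p)$ be regular, with $p^2\nmid\Delta(f)$ and $T\bmod p\notin Z$. Then $T$ is $\phi$-soluble, and $gT$ is integral only for $g\in G'(\mathbb Z_p)$.

*Proof.* The ring $\mathbb Z_p[\beta]$ is maximal, and the lattice $\Lambda_0$ of $T$ is self-dual. So $\alpha$ is a unit class. If $p\nmid f(0)$, then $\alpha\in W_p^1$ by Lemma 2.1(c).

If $p\mid f(0)$, then $p\nmid\Delta(f)$, and $(\beta)$ is a power of one prime of degree one. By Lemma 2.1(b) and (2.3), $W_p^1$ consists of unit classes. Since $f$ splits over $\mathbb Q_p^{\rm ur}$, the map $\iota$ is injective over that field. So $W'_p$ lies in the unramified subgroup, and equals it by comparing orders. The class of $T$ is unramified for the same reason, so $T$ is $\phi$-soluble.

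Now represent $g$ by a similitude. If $gT$ is integral, then $\Lambda=g^{-1}\Lambda_0$ is a fractional ideal with $\Lambda^2=c\Lambda_0^2$ for some $c\in\mathbb Q_p^\times$. Since $L$ has an unramified factor, $\operatorname{ord}_pc$ is even. So $\Lambda$ is a scalar multiple of $\Lambda_0$, and $g\in G'(\mathbb Z_p)$. ∎

Fix a gauge form on $G'$. Let $\tau'_p$ be the volume of $G'(\mathbb Z_p)$, and put $\tau_\infty'=1$. Normalise orbital integrals as in §7. The same Jacobian computation gives the analogue of (7.1), with stabiliser $B[\phi](\mathbb Q_p)$ and a constant $c\in\mathbb Q^\times$ in place of $2^N$.

Fix a large $w\geq aq$. For $p\le w$ and $p=\infty$, let $\Sigma'_p$ be the open set of regular $\phi$-soluble $T$ with $f\in\mathcal F_p$. Choose $\Psi\ge0$ continuous with compact support in $\Sigma_p'$. For finite $p$, take it locally constant and $G'(\mathbb Z_p)$-invariant. Put $\Phi'_p=\Psi/\max(1,O_\Psi)$. Then $O_{\Phi_p'}\le\mathbf 1_{\Sigma_p'}$. By enlarging $\Psi$, we can make $\int\Phi'_p$ arbitrarily close to
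$$|2^{1-n}c|_p\,\tau'_p\operatorname{vol}(\mathcal F_p).$$

For $p>w$, let $\Phi'_p$ be the indicator of the set in Lemma 8.1. By that lemma, its orbital integral is at most 1 and is supported on $\phi$-soluble orbits. Unfolding gives
$$\sum_{f\in\mathcal F(X)}\#(\mathrm{Sel}_\phi B\smallsetminus\langle t\rangle)\ \ge\int_{G'(\mathbb R)/G'(\mathbb Z)}\ \sum_{T\text{ non-scalar}}\Phi'_\infty(gT/X)\prod_p\Phi'_p(T)\,dg.$$

Fix $g$. Without the non-scalar condition and the factors at $p>w$, the inner sum is a Riemann sum. It is asymptotic to $X^D\int\Phi'_\infty\prod_{p\le w}\int\Phi'_p$. Put $z=X^{1/10}$. Restoring the conditions removes the following points.

- *Scalar points.* These number $o(X^D)$ by (S2). Indeed, a split $f$ over $\mathbb F_p$ has $2^{N-1}\ge8$ orbits of equal size under $\mathrm O(A_*)(\mathbb F_p)$, and at most 4 are scalar.
- *Points that are bad at some $p$ with $w<p\le z$.* By Lemma 2.2 and a count of residue classes, these make up a proportion $O(1/w)$ of the weighted sum as $X\to\infty$. The constant depends only on $N$.
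- *Points that reduce into $Z$ modulo some $p>z$.* These number $o(X^D)$ by Lemma 3.1.
- *The remaining points with $p^2\mid\Delta(f)$ for some $p>z$.* These number $o(X^D)$ by Corollary 5.2 with $Y=1$.

Apply Fatou's lemma, enlarge the functions $\Psi$, and use the product formula. The liminf of the average of $\#(\mathrm{Sel}_\phi B\smallsetminus\langle t\rangle)$ is at least
$$\big(1-O(1/w)\big)\operatorname{vol}\big(G'(\mathbb R)/G'(\mathbb Z)\big)\prod_{p\le w}\tau'_p.$$
As $w\to\infty$, this tends to the Tamagawa number 4. This proves Theorem 1. ∎
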